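\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Optimal local estimates below the energy class\\ for a semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much integrability is needed to control the energy of a solution, of either sign, of
$$
\partial_tu-\Delta u=|u|^{p-1}u
$$
in $N$ space dimensions. Suppose that $p>1$ is not the Sobolev exponent of any of the dimensions $3,\dots,N$, and let $k=\min\{\lfloor 2(p+1)/(p-1)\rfloor,N-1\}$. Then a local bound in $L^q$, with $q\ge1$ and $q>k(p-1)/2$, implies an interior bound for the energy. It also implies an interior bound in $L^\infty$ if $p$ is Sobolev subcritical, and in $L^r$ for all $r<(k+1)(p-1)/2$ if $p$ is supercritical. Both exponents are optimal, and the Sobolev exponents must be excluded. As an application we obtain universal estimates for nonnegative solutions when $p>5$, including minimal solutions with measures as initial data.
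\end{abstract}

\section{Introduction}
We study interior estimates for the equation
\begin{equation}\label{eq}
\partial_tu-\Delta u=|u|^{p-1}u
\end{equation}
in open subsets of $\R^N\times\R$, where $N\ge1$ and $p>1$. No sign, symmetry or boundary condition is imposed. Our aim is to find the weakest Lebesgue norms that control the energy of $u$, and the strongest ones that they control in turn.

The question arises from the Cauchy problem with singular data
\begin{equation}\label{cauchy}
\partial_tu+(-\Delta)^{\frac\theta2}u=u^p\quad\mbox{in }\R^N\times(0,T),\qquad u(0)=\mu\ge0,
\end{equation}
where $0<\theta\le2$. Extending work of Baras and Pierre \cite{BP}, Hisa and Ishige \cite{HI} proved the following.
\begin{itemize}
\item[(a)] If \eqref{cauchy} has a nonnegative solution, then $\mu(B(x,\sigma))\le C\sigma^{N-\frac\theta{p-1}}$ for all $x\in\R^N$ and $0<\sigma<T^{1/\theta}$. For almost every $t$ the same bound holds for $u(t)$, with $T-t$ in place of $T$.
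\item[(b)] Problem \eqref{cauchy} is solvable if, for some $\alpha>1$ and a small $c>0$,
$$
\Big(\sigma^{-N}\int_{B(x,\sigma)}\mu^\alpha\,dy\Big)^{\frac1\alpha}\le c\,\sigma^{-\frac\theta{p-1}},\qquad x\in\R^N,\ 0<\sigma<T^{\frac1\theta}.
$$
\end{itemize}
In general one cannot take $\alpha=1$ in (b); see \cite{Tak}. Thus the bounds that every solution satisfies involve weaker norms than those used to construct solutions. One would like to know whether the equation turns weak bounds into strong ones at positive times.

For $\theta=2$ two kinds of answers are available. Let $p_S:=(N+2)/(N-2)_+$.
\begin{itemize}
\item[(c)] If $p<p_S$, nonnegative classical solutions satisfy universal pointwise bounds \cite{PQS,Q}. Such bounds fail for sign-changing solutions, and they fail for $p\ge p_S$.
\item[(d)] If the local energy is \emph{assumed} to be bounded, the monotonicity formula of Giga and Kohn \cite{GK} gives Morrey estimates and partial regularity; see Chou, Du and Zheng \cite{CDZ} and Wang and Wei \cite{WW}. Suppose moreover that $2(p+1)/(p-1)$ is not an integer. Then the energy cannot concentrate \cite[Theorem~6.1]{WW}, and for the elliptic equation Fu, Wang and Zhang \cite{FWZ} obtained the optimal higher integrability.
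\end{itemize}
The results in (d) are the closest to ours. They start from a bound in $L^{p+1}$, and the obvious estimates do not provide one: the local energy inequality bounds $\nabla u$ by $|u|^{p+1}$, and testing the equation with $u$ bounds $|u|^{p+1}$ by $\nabla u$. We show that this circle can be broken unless $p$ is one of finitely many Sobolev exponents, and we find exactly how far below $p+1$ one can go.

We first fix notation. Set
$$
m:=\frac2{p-1},\qquad d:=\frac{2(p+1)}{p-1}=2+2m,\qquad q_j:=\frac{j(p-1)}2=\frac jm .
$$
Thus $p$ is the Sobolev exponent of ``dimension'' $d$, we have $q_d=p+1$, and $p<p_S$ if and only if $d>N$. Our main assumption is
\begin{equation}\label{D}
d\notin\{3,4,\dots,N\},
\end{equation}
and we put
$$
k:=\min\{\lfloor d\rfloor,N-1\}.
$$
Under \eqref{D} we have $k<d$, that is, $q_k<p+1$. For $z=(x,t)$ let $Q_\rho(z):=B(x,\rho)\times(t-\rho^2,t+\rho^2)$. We write $B_\rho:=B(0,\rho)$, $Q_\rho:=Q_\rho(0)$ and $Q_\rho^-:=Q_\rho\cap\{t<0\}$.

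\begin{definition}
A \emph{solution} of \eqref{eq} in an open set is a real function of class $C^{2,1}$ that satisfies \eqref{eq} there. Its energy density and its rescalings at $z=(x,t)$ are
$$
e(u):=|\nabla u|^2+|u|^{p+1},\qquad u^{z,\rho}(y,s):=\rho^mu(x+\rho y,t+\rho^2s).
$$
\end{definition}

Rescalings of solutions are solutions. Our first theorem is a reverse H\"older inequality for the energy.

\begin{theorem}\label{T1}
Assume \eqref{D}. Let $q\ge1$, $q_k<q<p+1$ and $\gamma>\dfrac{p+1-q_k}{q-q_k}$. There is $C=C(N,p,q,\gamma)$ such that every solution of \eqref{eq} in $Q_1$ satisfies
$$
\iint_{Q_{1/2}}\big(|\partial_tu|^2+|\nabla u|^2+|u|^{p+1}\big)\,dx\,dt\le C\Big(1+\iint_{Q_1}|u|^q\,dx\,dt\Big)^\gamma .
$$
\end{theorem}

The second theorem shows that integrability above $q_k$ improves up to $q_{k+1}$, or to $\infty$, at every fixed time.

\begin{theorem}\label{T2}
Assume \eqref{D}, and let $q\ge1$ and $q>q_k$. Let $u$ be a solution of \eqref{eq} in $Q_1$ with $\|u\|_{L^q(Q_1)}\le L$.
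\begin{itemize}
\item[{\rm(i)}] If $p<p_S$, then $\|u\|_{L^\infty(Q_{1/2})}\le C(N,p,q,L)$.
\item[{\rm(ii)}] If $p>p_S$ and $1\le r<q_{k+1}$, then
$$
\sup_{|t|<1/4}\Big(\|\nabla u(t)\|_{L^2(B_{1/2})}+\|u(t)\|_{L^r(B_{1/2})}\Big)\le C(N,p,q,r,L).
$$
\item[{\rm(iii)}] In both cases there are $L_0>0$ and $C$, depending only on $N$, $p$ and $q$, such that $L\le L_0$ implies $\|u\|_{L^\infty(Q_{1/2})}\le CL$.
\end{itemize}
\end{theorem}

\begin{remark}
If $p<p_S$, the threshold is $q_k=(N-1)(p-1)/2$, whereas the scale-invariant exponent for space-time norms is $(N+2)(p-1)/2$. If $p>p_S$, the thresholds do not depend on $N$. For example, integrability improves from above $p-1$ to below $3(p-1)/2$ when $p>5$ and $N\ge3$, and from above $3(p-1)/2$ to below $2(p-1)$ when $3<p<5$ and $N\ge4$.
\end{remark}

The third theorem shows that the thresholds for $q$, $\gamma$ and $r$ are optimal and that \eqref{D} is necessary, even for steady states.

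\begin{theorem}\label{T3}
In each of the following cases there are time-independent solutions $U^R$ $(R\ge1)$ of \eqref{eq} in $\R^N$ with the stated properties.
\begin{itemize}
\item[{\rm(i)}] If $N\ge2$ and \eqref{D} holds, then for $q_k\le q\le p+1$ and large $R$
$$
\int_{B_1}|U^R|^q\,dx\le CR^{m(q-q_k)},\qquad \int_{B_{1/2}}|U^R|^{p+1}\,dx\ge C^{-1}R^{m(p+1-q_k)}.
$$
\item[{\rm(ii)}] If $p>p_S$ and \eqref{D} holds, then the $U^R$ are positive, bounded in $L^q(B_1)$ for each $q<q_{k+1}$, and unbounded in $L^{q_{k+1}}(B_{1/2})$.
\item[{\rm(iii)}] If \eqref{D} fails and $K>0$ is given, then $U^R\to0$ in $L^q(B_1)$ for each $q<p+1$, while $\int_{B_{1/2}}|U^R|^{p+1}\,dx\ge K$ for large $R$.
\end{itemize}
\end{theorem}

Nonnegative solutions are universally bounded in $L^p_{\rm loc}$, and $p>q_k$ when $p>5$. This gives the following answer to the question raised by (a) and (b). Minimal solutions are understood as in \cite[Definition~1.1]{HI}.

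\begin{corollary}\label{C1}
Let $N\ge3$, $p>5$ and $1\le r<3(p-1)/2$. Let $u$ be either a nonnegative solution of \eqref{eq} in $\R^N\times(0,T)$, or the minimal solution of \eqref{cauchy} with $\theta=2$ for a Radon measure $\mu$. Then
$$
\Big(\sigma^{-N}\int_{B(x,\sigma)}u(t)^r\,dy\Big)^{\frac1r}+\Big(\sigma^{2-N}\int_{B(x,\sigma)}|\nabla u(t)|^2\,dy\Big)^{\frac12}\le C(N,p,r)\,\sigma^{-\frac2{p-1}}
$$
for almost every $t\in(0,T)$, all $x\in\R^N$ and $0<\sigma^2\le\min\{t,T-t\}$.
\end{corollary}

\begin{remark}
We obtain no universal bound for nonnegative solutions when $p_S\le p\le5$. We also make no claim for $\theta<2$. The proof needs $\partial_tu\,\nabla u\in L^1$, which the fractional energy does not provide.
\end{remark}

Let us describe the proof of Theorem~\ref{T1}. If the energy is much larger than the $L^q$ norm, then at most scales the tensor $|\nabla u|^2I-d\,\nabla u\otimes\nabla u$ is almost divergence free. Every nonzero average of such tensors has a kernel of dimension at most $k$. This forces the energy to spread over a set of dimension at least $N-k$, and on so large a set it is detected by the $L^q$ norm.

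The same tensor appears for defect measures in \cite{WW,FWZ}. The principle that rank bounds dimension for divergence-free measures is due to Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR}. Those results concern limit measures. Since we have no energy bound with which to pass to a limit, we prove a quantitative version that tolerates errors (Lemma~\ref{Lent}), by following an entropy along the heat flow. Heat-flow monotonicity was used for dimension estimates of vector measures by Stolyarov \cite{St}. The gain of one dimension from a Pohozaev identity, which is what happens here for $p<p_S$, is familiar from the work of Souplet \cite{So}. Theorem~\ref{T2} follows from Theorem~\ref{T1}, two results of \cite{WW} and Federer's dimension reduction.

Section~2 contains the tools. Theorem~\ref{T1} is proved in Section~3, and Theorems~\ref{T2} and \ref{T3} in Section~4. Section~5 treats nonnegative solutions: it contains the proof of Corollary~\ref{C1} and a universal bound for the Dirichlet problem in arbitrary smooth bounded domains.

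\section{Preliminaries}
Constants $C$ and $c$ may depend on $N$, $p$ and the exponents that have been fixed. Let $G$ be the Gauss kernel and write $\phi_\tau:=S(\tau)\phi:=G(\cdot,\tau)*\phi$. Subscripts never denote derivatives. Let $\|\cdot\|_r$ be the norm of $L^r(\R^N)$, let $\mathcal M$ be the Hardy--Littlewood maximal operator, and put
$$
[\phi]_r=[\phi]_r(\tau):=\sqrt\tau\,\|\nabla\phi_\tau\|_r .
$$
We use the standard bounds $|\phi_\tau|+\sqrt\tau|\nabla\phi_\tau|\le C\mathcal M\phi$ and $\tau^{j/2}\|\nabla^j\phi_\tau\|_r\le C\|\phi\|_r$. The Littlewood--Paley embedding $L^r\subset\dot B^0_{r,\max\{r,2\}}$ (see \cite[Chapter~2]{BCD}) gives
\begin{equation}\label{LP}
\int_0^\infty[\phi]_r^{p+1}\,\frac{d\tau}\tau\le C\|\phi\|_r^{p+1},\qquad 1<r\le p+1.
\end{equation}
Plancherel's theorem gives
\begin{equation}\label{Pl}
\|\phi-\phi_\tau\|_2\le\sqrt\tau\|\nabla\phi\|_2,\qquad
\int_0^\infty\Big(\frac{\|\phi-\phi_\tau\|_2}{\sqrt\tau}\Big)^{p+1}\frac{d\tau}\tau\le C\|\nabla\phi\|_2^{p+1}.
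\end{equation}
We also have
$$
\nabla S(\tau)(\phi\psi_\tau)(x)=\psi_\tau(x)\nabla\phi_\tau(x)+\int\nabla G(y,\tau)\phi(x-y)\big(\psi_\tau(x-y)-\psi_\tau(x)\big)\,dy .
$$
Since $\|\psi_\tau(\cdot-y)-\psi_\tau\|_r\le|y|\,\|\nabla\psi_\tau\|_r$, it follows that, with $1/r+1/r'=1$,
\begin{equation}\label{prod}
\sqrt\tau\,\|\nabla S(\tau)(\phi\psi_\tau)\|_1\le[\phi]_{r'}\|\psi\|_r+C\|\phi\|_{r'}[\psi]_r .
\end{equation}

The next lemma is a standard absorption argument. For $n=0$ the cylinders are time intervals.

\begin{lemma}\label{Labs}
Let $n\ge0$ and $\ell>0$. There are $\epsilon,C>0$, depending only on $n$ and $\ell$, with the following property. If a finite measure $\omega$ on $Q_1\subset\R^n\times\R$ satisfies
$$
\omega(Q_{\rho/2}(z))\le\epsilon\,\omega(Q_\rho(z))+K\rho^{-\ell}\qquad\mbox{whenever }Q_{2\rho}(z)\subset Q_1,
$$
then $\omega(Q_{3/4})\le CK$.
\end{lemma}
\begin{proof}
Let $Y<\infty$ be the supremum of $\rho^\ell\omega(Q_\rho(z))$ over all $z,\rho$ with $Q_{2\rho}(z)\subset Q_1$. Cover such a $Q_\rho(z)$ by $C(n)$ cylinders $Q_{\rho/4}(z_i)$ with $z_i\in Q_\rho(z)$. Since $Q_\rho(z_i)\subset Q_1$, the assumption applies at $z_i$ with radius $\rho/2$. Hence $Y\le C(n)2^\ell(\epsilon Y+K)$, so $Y\le CK$ for small $\epsilon$. A finite covering of $Q_{3/4}$ finishes the proof.
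\end{proof}

We quote two consequences of the monotonicity formula. They hold for all $p>1$ and for solutions of either sign, and we use them only for Theorem~\ref{T2}. Part~(i) is \cite[Corollary~3.5]{WW}. Part~(ii) is \cite[Theorem~3.9]{WW}, applied at the origin with a fixed small radius; it goes back to \cite[Theorem~2]{CDZ}.

\begin{lemma}\label{LWW}
Let $A_0>0$. There are positive constants $M$, $\epsilon_*$, $\delta_*$, $C_*$ and a cylinder $Q_*\Subset Q_1^-$, depending only on $N$, $p$ and $A_0$, such that every solution of \eqref{eq} in $Q_1$ with $\iint_{Q_1}(|\partial_tu|^2+e(u))\le A_0$ has the following properties.
\begin{itemize}
\item[{\rm(i)}] $\iint_{Q_1}\big(|\partial_tu^{z,\rho}|^2+e(u^{z,\rho})\big)\le M$ for all $z\in Q_{1/2}$ and $0<\rho<1/4$.
\item[{\rm(ii)}] If $\iint_{Q_*}e(u)\le\epsilon_*$, then $|u|\le C_*$ in $Q_{\delta_*}$.
\end{itemize}
\end{lemma}

\section{Proof of Theorem~\ref{T1}}
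We assume \eqref{D} throughout this section. The first lemma does not involve the equation. It says that if $\T$ is almost divergence free, then little of the mass of $\nu$ is more concentrated than a measure of dimension $N-k$.

\begin{lemma}\label{Lent}
Let $\kappa_0>k$. Let $P\not\equiv0$ be a continuous, compactly supported field of symmetric nonnegative $N\times N$ matrices on $\R^N$. Set
$$
\nu:=\tr P,\qquad\T:=\nu I-d\,P,\qquad H_s:=\{x:\nu_s(x)>\|\nu\|_1s^{-\kappa_0/2}\}.
$$
Then, for $0<s<1$ and with $C=C(N,p,\kappa_0)$,
$$
|\log s|\int_{H_s}\nu_s\,dx\le C\|\nu\|_1+C\int_s^1\|\Div\T_\tau\|_1\,\frac{d\tau}{\sqrt\tau}.
$$
\end{lemma}
\begin{proof}
By homogeneity we may assume $\|\nu\|_1=1$. Put
$$
\xi:=\nabla\log\nu_\tau,\qquad W:=\T_\tau/\nu_\tau,\qquad J(\tau):=\int\nu_\tau|\nabla W|^2\,dx .
$$
The matrix $W$ is bounded by a constant. Since $P$ has compact support, $\nu_\tau$ has Gaussian decay, while $\xi$, $W$ and their derivatives grow at most polynomially. This justifies the integrations by parts below.

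\emph{Step 1: three elementary facts.} The function $e^{|x|^2/4\tau}\nu_\tau(x)$ is the Laplace transform of a positive measure, hence log-convex. This gives the matrix Harnack inequality
\begin{equation}\label{LY}
\nabla\xi\ge-\frac1{2\tau}I .
\end{equation}
Next, $\partial_\tau W=\Delta W+2\xi\cdot\nabla W$, so that $\frac{d}{d\tau}\int\nu_\tau|W|^2\,dx=-2J$. Therefore
\begin{equation}\label{mart}
\int_0^1J(\tau)\,d\tau\le C .
\end{equation}
Finally, there is $\eta=\eta(N,p)>0$ such that $W$ has at most $k$ eigenvalues in $(-\eta,\eta)$. Indeed, $I-W$ is nonnegative and has trace $d$. Suppose that $k+1$ of its eigenvalues lie within $\eta$ of $1$. Then $d\ge(k+1)(1-\eta)$, which is impossible for small $\eta$ if $k=\lfloor d\rfloor$. If $k=N-1$, then $|d-N|\le N\eta$, which is impossible for small $\eta$ since $d\ne N$.

Take $\chi\in C_c^\infty(-\eta,\eta)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and set $\Pi:=\chi(W)$. Then
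$$
0\le\Pi\le I,\qquad\tr\Pi\le k,\qquad|\nabla\Pi|\le C|\nabla W|,\qquad|(I-\Pi)\xi|\le C|W\xi| .
$$
Since $W\xi=\nu_\tau^{-1}\Div\T_\tau-\Div W$, we obtain
\begin{equation}\label{xi}
|\xi|^2\le\Pi\xi\cdot\xi+C|\xi|\big(|\nabla W|+\nu_\tau^{-1}|\Div\T_\tau|\big).
\end{equation}

\emph{Step 2: a weighted Fisher information.} Fix $\kappa_1\in(k,\kappa_0)$ and $\alpha\in(0,1/2)$ with $(1+\alpha)k\le(1-2\alpha)\kappa_1$. The function $\Phi(y):=\alpha^{-1}\log(1+e^{\alpha y})$ satisfies
$$
\Phi(y)\ge\max\{y,0\},\qquad0<\Phi'<1,\qquad0<\Phi''\le\alpha\Phi' .
$$
Below, $\Phi$ and its derivatives are evaluated at $\log(\tau^{\kappa_1/2}\nu_\tau)$, whose gradient is $\xi$. Set
$$
X:=\int\nu_\tau\Phi'|\xi|^2\,dx,\qquad Y:=\int\nu_\tau\Phi'\,dx .
$$
We integrate by parts, using $\nu_\tau\xi=\nabla\nu_\tau$, \eqref{LY} and $\Phi''>0$:
\begin{align*}
\int\nu_\tau\Phi'\,\Pi\xi\cdot\xi\,dx&=-\int\nu_\tau\Div(\Phi'\,\Pi\xi)\,dx\le\frac k{2\tau}Y+C\int\nu_\tau\Phi'|\xi||\nabla W|\,dx,\\
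\int\nu_\tau\Phi'|\xi|^4\,dx&=-\int\nu_\tau\Div(\Phi'|\xi|^2\xi)\,dx\le\frac{N+2}{2\tau}X .
\end{align*}
By the second inequality, the set where $\tau|\xi|^2>(N+2)/(2\alpha)$ contributes at most $\alpha X$ to $X$. On its complement we use \eqref{xi}, the first inequality and Young's inequality. The result is
\begin{equation}\label{fisher}
(1-2\alpha)X\le\frac k{2\tau}Y+CJ+\frac C{\sqrt\tau}\|\Div\T_\tau\|_1 .
\end{equation}

\emph{Step 3: the entropy.} Let $F(\tau):=\int\nu_\tau\Phi\,dx$. By \eqref{fisher} and the choice of $\alpha$,
\begin{align*}
F'(\tau)&=-\int\nu_\tau(\Phi'+\Phi'')|\xi|^2\,dx+\frac{\kappa_1}{2\tau}Y\\
&\ge-(1+\alpha)X+\frac{\kappa_1}{2\tau}Y\ge-CJ-\frac C{\sqrt\tau}\|\Div\T_\tau\|_1 .
\end{align*}
Since $\nu_1\le1$, we have $F(1)\le\Phi(0)$. Moreover $F(s)\ge\frac12(\kappa_0-\kappa_1)|\log s|\int_{H_s}\nu_s\,dx$. Integrating over $(s,1)$ and using \eqref{mart} proves the lemma.
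\end{proof}

The next two lemmas will be applied at each fixed time, with $\partial_tu$ as an error term. For $v\in C_c^2(\R^N)$ and $f\in C_c^1(\R^N)$ define
\begin{equation}\label{gh}
\begin{gathered}
g:=-\Delta v-f,\qquad h:=f\nabla v-\frac1{p+1}\nabla(fv),\\
\E:=\|\nabla v\|_2^2+\|v\|_{p+1}^{p+1}+\|f\|_{(p+1)/p}^{(p+1)/p}+\|g\|_2^2+\|h\|_1 .
\end{gathered}
\end{equation}
We may assume $v\not\equiv0$. We use the notation of Lemma~\ref{Lent} with $P=\nabla v\otimes\nabla v$, so that $\nu=|\nabla v|^2$.

\begin{lemma}\label{Ldiv}
Let $\kappa_0>k$. For $0<s\le1/4$,
$$
\int_{H_s}\nu_s\,dx\le C\E|\log s|^{-\frac1{p+1}} .
$$
\end{lemma}
\begin{proof}
We have $\frac1d=\frac12-\frac1{p+1}$ and $\Div\big(\frac12|\nabla v|^2I-\nabla v\otimes\nabla v\big)=(f+g)\nabla v$. Hence
$$
\frac1d\Div\T=g\nabla v+h-\frac1{p+1}\nabla\big(|\nabla v|^2-fv\big).
$$
For each $\tau>0$,
$$
|\nabla v|^2-fv=\Div\big((v-v_\tau)\nabla v\big)+g(v-v_\tau)+\nabla v\cdot\nabla v_\tau-fv_\tau .
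$$
Apply $S(\tau)$, and use \eqref{prod} for the last two terms and \eqref{Pl} for $g(v-v_\tau)$. This gives
\begin{align*}
\sqrt\tau\|\Div\T_\tau\|_1\le{}&C\sqrt\tau\,\E+C\|\nabla v\|_2\Big(\frac{\|v-v_\tau\|_2}{\sqrt\tau}+[\nabla v]_2\Big)\\
&+C\|v\|_{p+1}[f]_{(p+1)/p}+C\|f\|_{(p+1)/p}[v]_{p+1}.
\end{align*}
By \eqref{LP} and \eqref{Pl}, the norm of the right-hand side in $L^{p+1}((0,1),d\tau/\tau)$ is at most $C\E$. By H\"older's inequality, its integral over $(s,1)$ against $d\tau/\tau$ is at most $C\E|\log s|^{p/(p+1)}$. Now apply Lemma~\ref{Lent}.
\end{proof}

\begin{lemma}\label{Lslice}
Let $q\ge1$ and $k<\kappa<qm<d$, and set $\vartheta:=(d-qm)/(d-\kappa)\in(0,1)$. For each $\epsilon>0$ there is $C_\epsilon$, independent of $v$ and $f$, such that
$$
\|\nabla v\|_2^2\le\epsilon\E+C_\epsilon\|v\|_2^2+C_\epsilon(1+\E)^\vartheta\|v\|_q^q .
$$
\end{lemma}
\begin{proof}
We start from $\|\nabla v\|_2^2=2\int_0^\infty\!\int|\Delta v_\tau|^2\,dx\,d\tau$. Let $\delta,s_*\in(0,1/8)$, to be chosen later, and put
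$$
s_0:=s_*(1+\E)^{-\frac2{d-\kappa}},\qquad a(x,\tau):=\tau^{1+\frac m2}|\Delta v_\tau(x)| .
$$
The following sets cover $\R^N\times(0,\infty)$:
\begin{gather*}
D_1=\{\tau\ge\delta\},\qquad D_2=\{\tau<\delta,\ a\le\delta\},\qquad D_3=\{a\ge1/\delta\},\\
D_4=\{\tau\ge s_0,\ \delta<a<1/\delta\},\qquad D_5=\{\tau<s_0,\ a>\delta\}.
\end{gather*}
Let $I_j:=\iint_{D_j}|\Delta v_\tau|^2\,dx\,d\tau$. Clearly $I_1\le C\delta^{-1}\|v\|_2^2$.

On $D_2$ we use $|\Delta v_\tau|^2\le|\Delta v_\tau|(C\mathcal Mf+|g_\tau|)$. For each $x$,
\begin{align*}
\int_{\{\tau:\,a\le\delta\}}|\Delta v_\tau|\,d\tau&\le\int_0^\infty\min\big\{\delta\tau^{-1-\frac m2},\,C\tau^{-\frac12}\mathcal M\nabla v\big\}\,d\tau\\
&\le C\delta^{\frac1{m+1}}(\mathcal M\nabla v)^{\frac2{p+1}} .
\end{align*}
Also $\int_0^\delta\|\Delta v_\tau\|_2\|g\|_2\,d\tau\le C\sqrt\delta\,\E$. H\"older's inequality and the maximal theorem now give $I_2\le C(\delta^{1/(m+1)}+\sqrt\delta)\E$.

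On $D_3$ we have $|\Delta v_\tau|^2\le\delta^{p-1}\tau^{-1}|\tau\Delta v_\tau|^{p+1}$. Since $\|\tau\Delta v_\tau\|_{p+1}\le C[v]_{p+1}(\tau/2)$, \eqref{LP} gives $I_3\le C\delta^{p-1}\E$.

On $D_4$ we have $a^2\le C_\delta a^q$, that is, $|\Delta v_\tau|^2\le C_\delta\tau^{-1-(d-qm)/2}|\tau\Delta v_\tau|^q$. Hence
$$
I_4\le C_\delta s_0^{-\frac{d-qm}2}\|v\|_q^q=C_{\delta,s_*}(1+\E)^\vartheta\|v\|_q^q .
$$

It remains to estimate $I_5$. Fix $\kappa_0\in(k,\kappa)$, and let $\beta:=(\kappa-\kappa_0)/(2N)$ and $s_n:=s_0^{(1+\beta)^n}$. Consider a point $(y,\tau)\in D_5$ with $s_{n+1}\le\tau<s_n$, and put $s:=2s_n$. We claim that
\begin{equation}\label{ball}
B(y,\sqrt s)\subset H_s
\end{equation}
if $s_*$ is small, depending only on $\delta$ and the fixed exponents. The Cauchy--Schwarz inequality, applied to $\Delta v_\tau=\sum_i\partial_iG(\cdot,\tau)*\partial_iv$, gives
$$
\nu_\tau(y)\ge\frac{2\tau}N|\Delta v_\tau(y)|^2\ge\frac2N\delta^2\tau^{-\frac d2}.
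$$
If $|x-y|<\sqrt s$, then $G(x-\cdot,s)\ge e^{-1/2}(\tau/s)^{N/2}G(y-\cdot,\tau)$, because $s\ge2\tau$. Therefore
$$
\nu_s(x)\ge c\,\delta^2s_n^{-\frac d2+\frac{\beta N}2},\qquad\mbox{whereas}\qquad
\|\nu\|_1s^{-\frac{\kappa_0}2}\le s_0^{-\frac{d-\kappa}2}s_n^{-\frac{\kappa_0}2}\le s_n^{-\frac d2+\beta N}.
$$
This proves \eqref{ball} when $s_*^{\beta N/2}<c\,\delta^2$.

By \eqref{ball}, $[S(s-\tau){\bf 1}_{H_s}](y)\ge c$ at all such points $(y,\tau)$. Differentiating $S(s-\tau)|\nabla v_\tau|^2$ in $\tau$ shows that
$$
\nu_s\ge2\int_0^sS(s-\tau)|\nabla^2v_\tau|^2\,d\tau .
$$
We integrate this over $H_s$ and use Lemma~\ref{Ldiv}:
$$
\iint_{D_5\cap\{s_{n+1}\le\tau<s_n\}}|\Delta v_\tau|^2\,dy\,d\tau\le C\int_{H_s}\nu_s\,dx\le C\E\big((1+\beta)^n|\log s_0|\big)^{-\frac1{p+1}} .
$$
Summing over $n\ge0$ gives $I_5\le C\E|\log s_*|^{-1/(p+1)}$. The lemma follows by choosing first $\delta$ and then $s_*$ small.
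\end{proof}

We return to \eqref{eq}. Fix $\zeta\in C_c^\infty(Q_{3/4})$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{1/2}$.

\begin{lemma}\label{Lpar}
Let $q$, $\kappa$ and $\vartheta$ be as in Lemma~\ref{Lslice}. Let $u$ be a solution of \eqref{eq} in $Q_1$, and set
$$
A:=1+\iint_{Q_{3/4}}e(u),\qquad v:=\zeta u,\qquad E(t):=\frac12\|\nabla v(t)\|_2^2-\frac1{p+1}\int\zeta^2|u|^{p+1}\,dx .
$$
Then
\begin{equation}\label{en}
\iint|\partial_tv|^2+\sup_t|E(t)|+\sup_t\|v(t)\|_2^2\le CA,
\end{equation}
and for each $\epsilon>0$
\begin{equation}\label{basic}
\iint_{Q_{1/2}}e(u)\le\epsilon A+C_\epsilon\iint_{Q_{3/4}}\big(u^2+A^\vartheta|u|^q\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $f:=\zeta|u|^{p-1}u$ and $b:=(\partial_t\zeta-\Delta\zeta)u-2\nabla\zeta\cdot\nabla u$. Then $\partial_tv-\Delta v=f+b$ and $\iint b^2\le CA$. In the notation \eqref{gh}, used at each time,
$$
g=b-\partial_tv,\qquad h=\frac{p-1}{p+1}\,\zeta\nabla\zeta\,|u|^{p+1}.
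$$
Multiplying the equation for $v$ by $\partial_tv$ gives
$$
E'(t)=-\|\partial_tv\|_2^2+\int b\,\partial_tv\,dx+\frac{p-1}{p+1}\int\zeta\,\partial_t\zeta\,|u|^{p+1}\,dx .
$$
Since $E$ and $v$ vanish for $t$ near $\pm1$, this proves \eqref{en}. Consequently $\int\E(t)\,dt\le CA$.

We also have
\begin{equation}\label{ids}
\int fv\,dx=\|\nabla v\|_2^2-\int gv\,dx,\qquad E=\frac1d\|\nabla v\|_2^2+\frac1{p+1}\int gv\,dx .
\end{equation}
Let $0<\epsilon<1$. At times with $\E(t)\ge\epsilon^{-2}A$, the second identity and \eqref{en} give
$$
\|\nabla v\|_2^2\le CA+C\sqrt{A\E}\le C\epsilon\E .
$$
At the remaining times we apply Lemma~\ref{Lslice}, in which $(1+\E)^\vartheta\le C_\epsilon A^\vartheta$. Integration in $t$ gives
$$
\iint|\nabla v|^2\le C\epsilon A+C_\epsilon\iint\big(v^2+A^\vartheta|v|^q\big).
$$
By the first identity in \eqref{ids} and Young's inequality, $\iint\zeta^2|u|^{p+1}$ obeys the same bound. Renaming $\epsilon$ gives \eqref{basic}.
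\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We have $k<qm<d$, and
$$
\frac1{1-\vartheta}=\frac{d-\kappa}{qm-\kappa}\to\frac{p+1-q_k}{q-q_k}\qquad\mbox{as }\kappa\downarrow k .
$$
Choose $\kappa$ so that $1/(1-\vartheta)\le\gamma$. By considering $u^{0,\lambda}$ and letting $\lambda\uparrow1$, we may assume that $\omega:=e(u)\,dx\,dt$ is finite on $Q_1$. Put $K:=(1+\iint_{Q_1}|u|^q)^\gamma$.

Since $\iint_{Q_{3/4}}u^2\le CA^{2/(p+1)}$, \eqref{basic} and Young's inequality give
$$
\omega(Q_{1/2})\le\epsilon\,\omega(Q_1)+C_\epsilon K
$$
for every $\epsilon>0$. Apply this to $u^{z,\rho}$, where $Q_{2\rho}(z)\subset Q_1$. We obtain
$$
\omega(Q_{\rho/2}(z))\le\epsilon\,\omega(Q_\rho(z))+C_\epsilon K\rho^{-\ell},\qquad\ell:=d+(N+2)\gamma .
$$
Lemma~\ref{Labs} yields
\begin{equation}\label{34}
\iint_{Q_{3/4}}e(u)\le CK,
\end{equation}
and \eqref{en} gives the bound for $\partial_tu$.
\end{proof}

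\section{Proof of Theorems~\ref{T2} and \ref{T3}}
Assume the hypotheses of Theorem~\ref{T2}. By H\"older's inequality we may suppose $q<p+1$. Let $\cS$ be the set of solutions $w$ of \eqref{eq} in $Q_1$ such that
$$
\iint_{Q_1}\big(|\partial_tw^{z,\rho}|^2+e(w^{z,\rho})\big)\le M\qquad\mbox{whenever }Q_\rho(z)\subset Q_1 .
$$
Apply Theorem~\ref{T1} to $u^{z,1/4}$ and then Lemma~\ref{LWW}~(i) to $u^{z,1/8}$. This gives $M=M(N,p,q,L)$ such that
\begin{equation}\label{inS}
u^{z,1/64}\in\cS\qquad\mbox{for all }z\in Q_{3/4}.
\end{equation}
We fix this $M$, and allow constants to depend on it. The closure $\overline\cS$ of $\cS$ in $L^2(Q_1)$ is bounded in $H^1(Q_1)\cap L^{p+1}(Q_1)$, hence compact in $L^2(Q_1)$. Both $\cS$ and $\overline\cS$ are invariant under $w\mapsto w^{z,\rho}$ when $Q_\rho(z)\subset Q_1$. We abbreviate $w^{(x,0),\rho}$ to $w^{x,\rho}$.

Suppose that $w_n\in\cS$ and $w_n\to0$ in $L^2(Q_1^-)$. Then $w_n\to0$ in $L^q(Q_1^-)$, and \eqref{basic}, after rescaling, shows that $e(w_n)\to0$ in $L^1_{\rm loc}(Q_1^-)$. By Lemma~\ref{LWW}~(ii) there is therefore $\epsilon_0>0$ such that
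\begin{equation}\label{reg}
w\in\cS,\quad\iint_{Q_1^-}w^2<\epsilon_0\qquad\Longrightarrow\qquad|w|\le C_*\ \mbox{ in }Q_{\delta_*}.
\end{equation}
For $w\in\overline\cS$ define
$$
\Sigma(w):=\Big\{x\in\overline{B_{1/2}}:\ \iint_{Q_1^-}|w^{x,\rho}|^2\ge\epsilon_0\ \mbox{ for all }0<\rho\le\tfrac12\Big\}.
$$
If $w_n\to w$ in $\overline\cS$, $x_n\in\Sigma(w_n)$ and $x_n\to x$, then $x\in\Sigma(w)$. Hence $\Sigma(w)$ is compact, and the Hausdorff content $\mathcal H^a_\infty(\Sigma(w))$ is upper semicontinuous in $w$. A \emph{blow-up} of $w$ at $x$ is an $L^2(Q_1)$ limit of $w^{x,\rho_n}$ with $\rho_n\to0$. Let
$$
Zw:=2t\,\partial_tw+x\cdot\nabla w+mw .
$$

\begin{lemma}\label{Lself}
Every blow-up $w'$ of $w\in\overline\cS$ at a point of $\overline{B_{1/2}}$ satisfies $Zw'=0$ in $Q_1^-$.
\end{lemma}
\begin{proof}
First let $w\in\cS$. Take $\psi\in C_c^\infty(B_{3/4})$ with $\psi=1$ on $B_{1/2}$, and set, for $t<0$,
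$$
\Theta(t):=|t|^{\frac d2}\int\Big(\frac{|\nabla w|^2}2-\frac{|w|^{p+1}}{p+1}+\frac{m\,w^2}{4|t|}\Big)\psi^2G(x,|t|)\,dx .
$$
The Giga--Kohn identity \cite{GK} reads
$$
\Theta'(t)=-\frac14|t|^{m-1}\int|Zw|^2\psi^2G(x,|t|)\,dx+R(t),
$$
where $R$ collects the terms containing $\nabla\psi$. These are supported in $|x|\ge1/2$, where $G(x,|t|)$ vanishes faster than any power of $|t|$. So $\int_{-1}^0|R|\,dt\le C\iint_{Q_1}(|\partial_tw|^2+e(w)+w^2)\le C$.

For $\rho\le1/8$, cover $B_{3/4}$ by a lattice of balls of radius $\rho$. The definition of $\cS$ and the Gaussian decay show that the mean of $|\Theta|$ over $(-2\rho^2,-\rho^2)$ is at most $C$. Consequently
$$
\iint_{Q_{1/8}^-}|t|^{m-1}|Zw|^2G(x,|t|)\,dx\,dt\le C .
$$
By weak lower semicontinuity this holds for all $w\in\overline\cS$. The corresponding integral for $w^{0,\rho}$ over $Q_1^-$ equals the integral for $w$ over $Q_\rho^-$, so it tends to $0$ with $\rho$. This proves the lemma at $x=0$. For other $x$, replace $w$ by $w^{x,1/2}$.
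\end{proof}

\begin{lemma}\label{Ldim}
Let $w\in\overline\cS$. If $p<p_S$, then $\Sigma(w)=\emptyset$. If $p>p_S$, then $\mathcal H^a(\Sigma(w))=0$ for all $a>N-k-1$.
\end{lemma}
\begin{proof}
We first prove the following claim.
\begin{quote}
Suppose that, in $Q_1^-$, the function $w\in\overline\cS$ satisfies $Zw=0$ and is invariant along a subspace of $\R^N$ of codimension $j<d$. Then $w=0$ in $Q_1^-$, and so $\Sigma(w)=\emptyset$.
\end{quote}
Indeed, $w=w^{0,\rho}$ in $Q_1^-$. For small $\rho$, the set $Q_1^-$ contains at least $c\rho^{j-N}$ disjoint translates of $Q_\rho^-$ along the subspace. Hence
$$
\iint_{Q_1^-}|\partial_tw|^2=\rho^{d-N}\iint_{Q_\rho^-}|\partial_tw|^2\le C\rho^{d-j}\iint_{Q_1^-}|\partial_tw|^2 .
$$
Letting $\rho\to0$, we see that $w$ is independent of $t$ in $Q_1^-$. The same computation for $\int_{B_1}|w|^{p+1}\,dx$ then gives $w=0$.

Let $p<p_S$ and $x\in\Sigma(w)$. Any blow-up $w'$ at $x$ has $0\in\Sigma(w')$. This contradicts Lemma~\ref{Lself} and the claim with $j=N$.

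Let $p>p_S$, and suppose that $\mathcal H^a(\Sigma(w))>0$. At $\mathcal H^a$-almost every $x\in\Sigma(w)$ we have
$$
\limsup_{\rho\to0}\rho^{-a}\mathcal H^a_\infty(\Sigma(w)\cap B(x,\rho))>0;
$$
see \cite[Theorem~3.6]{Si}. Moreover $\rho^{-1}(\Sigma(w)-x)\cap\overline{B_{1/2}}\subset\Sigma(w^{x,\rho})$. By upper semicontinuity, at such an $x$ there is a blow-up $w_0$ with $\mathcal H^a(\Sigma(w_0))>0$. It satisfies $Zw_0=0$ in $Q_1^-$.

Suppose inductively that $\mathcal H^a(\Sigma(w_i))>0$ and that, in $Q_1^-$, the function $w_i$ satisfies $Zw_i=0$ and is invariant along a subspace $V_i$ of dimension $i\le N-k-1$. Since $i<a$, we can repeat the construction at a point $x\notin V_i$ and obtain $w_{i+1}$. The equation $Zw_i=0$ gives
$$
x\cdot\nabla w_i^{x,\rho}=-\rho\,Zw_i^{x,\rho}\to0\qquad\mbox{in }L^2(Q_1^-).
$$
So $w_{i+1}$ is invariant along $V_i\oplus\R x$ in $Q_1^-$. The function $w_{N-k}$ contradicts the claim with $j=k$.
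\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $p>p_S$, fix $a\in(N-k-1,N)$. We claim that there is $\Lambda>0$ with the following property. For each $w\in\cS$, the set $\{x\in B_{1/2}:|w(x,0)|>\Lambda\}$ is empty if $p<p_S$. If $p>p_S$, it is covered by finitely many balls $B(x_i,\rho_i/2)$ with
\begin{equation}\label{cover}
x_i\in\overline{B_{1/2}},\qquad\rho_i\le\frac12,\qquad\sum_i\rho_i^a\le1 .
\end{equation}
Suppose that this fails for $w_n\in\cS$ with $\Lambda=n$. We may assume $w_n\to w$ in $\overline\cS$. By Lemma~\ref{Ldim}, $\Sigma(w)$ is covered by finitely many balls as in \eqref{cover}, with no balls at all if $p<p_S$. There are points $y_n\in B_{1/2}$ outside these balls with $|w_n(y_n,0)|>n$, and a subsequence converges to some $y\notin\Sigma(w)$. For some $\rho$ and all large $n$, \eqref{reg} then applies to $w_n^{y,\rho}$. Thus $w_n$ is uniformly bounded near $(y,0)$, a contradiction. In view of \eqref{inS}, assertion~(i) follows.

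For (ii), set
$$
F(\lambda):=\sup_{w\in\cS}\lambda^{\frac{N-a}m}\big|\{x\in B_{1/2}:|w(x,0)|>\lambda\}\big| .
$$
Let $\lambda\ge\Lambda$. Applying this definition to the functions $w^{x_i,\rho_i}\in\cS$ gives
$$
\lambda^{\frac{N-a}m}\big|\{x\in B_{1/2}:|w(x,0)|>\lambda\}\big|\le\sum_i\rho_i^aF(\rho_i^m\lambda)\le\sup_{\lambda'\le2^{-m}\lambda}F(\lambda').
$$
Since $F$ is bounded on $(0,\Lambda]$, it is bounded on $(0,\infty)$. Hence the functions $w(\cdot,0)$, $w\in\cS$, are bounded in $L^r(B_{1/2})$ for $r<(N-a)/m$. This exponent tends to $q_{k+1}$ as $a\downarrow N-k-1$. By \eqref{inS}, $u(t)$ is therefore bounded in $L^r(B_{3/4})$ for each $r<q_{k+1}$, uniformly for $|t|<9/16$. As $p+1<q_{k+1}$, the bound for $\nabla u(t)$ follows from the bound for $E(t)$ in \eqref{en} and from \eqref{34}.

For (iii), take the constant $M$ that corresponds to $L=1$. If $L$ is small, interpolation between $L^1$ and $L^{p+1}$ shows that \eqref{reg} applies to each function in \eqref{inS}. So $|u|\le C$ in $Q_{3/4}$. There $u$ solves a linear heat equation with the bounded potential $|u|^{p-1}$, and the usual local estimate gives $\|u\|_{L^\infty(Q_{1/2})}\le CL$.
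\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
In each case $U^R(x):=R^mU(Rx)$, where $U$ solves $-\Delta U=|U|^{p-1}U$ in some of the variables and is constant in the others.

(i) It suffices to find $U\not\equiv0$ on $\R^k\times\R$ that is $2\pi$-periodic in the last variable and belongs to $L^{q_k}\cap L^{p+1}$ on $\R^k\times(0,2\pi)$. The stated bounds then follow by a change of variables. We use one of two Hilbert spaces $X$.

If $p<p_S$, then $k=N-1$, and we take $X=H_0^1(\R^k\times(0,\pi))$ with the norm $\|\nabla V\|_2$.

If $p>p_S$, then $2\le k<d$. Let $\partial_\varphi:=x_1\partial_2-x_2\partial_1$, and take
$$
X=\{V\in H^1(\R^k):\ \partial_\varphi V\in L^2,\ V\mbox{ odd in }x_2\},\qquad\|V\|_X^2=\|\nabla V\|_2^2+\|\partial_\varphi V\|_2^2 .
$$
For $k=2$ this is the setting of the spiraling solutions of Agudelo, K\"ubler and Weth \cite{AKW}. By oddness, $\sup|V|^2\le2\pi\int|\partial_\varphi V|^2\,d\varphi$ on almost every circle around $\{x_1=x_2=0\}$. Hence
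\begin{equation}\label{axis}
\|V\|_2\le C\|V\|_X,\qquad\int_{B(y,1)}V^2\,dx\le\frac{C\|V\|_X^2}{1+|y_1|+|y_2|}.
\end{equation}

In both cases $X\subset H^1$ and the exponent $p+1$ is subcritical. Let $V_n$ be a maximizing sequence for $\|V\|_{p+1}$ on the unit sphere of $X$. By the vanishing lemma of Lions \cite{Li}, there are unit balls on which $\int V_n^2\ge c$. In the second case the first two coordinates of their centers are bounded, by \eqref{axis}. After translations that preserve $X$ and its norm, a subsequence therefore has a nonzero weak limit. The Brezis--Lieb lemma \cite{BL} shows that this limit is a maximizer. A multiple $V$ of it solves, respectively,
$$
-\Delta V=|V|^{p-1}V\qquad\mbox{or}\qquad-\Delta V-\partial_\varphi^2V=|V|^{p-1}V,
$$
and $V$ is of class $C^2$ by subcritical elliptic regularity.

In the first case we extend $V$ to $U$ by odd reflections. The function $V$ is bounded and tends to $0$ at infinity. For $x'\in\R^k$ let $\phi(x'):=\int_0^\pi V^2\,dx_{k+1}$. Poincar\'e's inequality gives $\Delta\phi\ge\phi$ for large $|x'|$. So $\phi$ decays exponentially, and $V\in L^q$ for all $q>0$.

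In the second case we set $U(x',x_{k+1}):=V(\mathcal Rx')$, where $\mathcal R$ is the rotation by the angle $x_{k+1}$ in the $(x_1,x_2)$-plane. Then $-\Delta U=|U|^{p-1}U$. Since $k>d-1>2m$, we have $2<q_k<p+1$, and so $V\in L^{q_k}$.

(ii) Since $d<k+1\le N$, the exponent $p$ is supercritical in $\R^{k+1}$. There is a positive radial solution $U$ on $\R^{k+1}$ that is comparable to $(1+|x|)^{-m}$; see \cite[Section~9]{QS}. It has the required properties.

(iii) Here $p$ is the Sobolev exponent of $\R^d$, with $3\le d\le N$. By Ding \cite{Di}, there are solutions $U$ on $\R^d$ for which $\int|U|^{p+1}\,dx$ is finite and arbitrarily large. Rescaling preserves this integral and concentrates it at the origin of $\R^d$. Hence $U^R\to0$ in $L^q(B_1)$ for $q<p+1$.
\end{proof}

\section{Application}
In this section $N\ge3$ and $p>5$. Then $2<d<3$, so \eqref{D} holds and
$$
k=2,\qquad q_k=p-1<p,\qquad q_{k+1}=\frac32(p-1).
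$$
Let $u\ge0$ be a solution of \eqref{eq} in $Q_1$. Take $\psi\in C_c^\infty(Q_1)$ with $0\le\psi\le1$ and $\psi=1$ on $Q_{3/4}$, and let $p'=p/(p-1)$. Testing the equation with $\psi^{2p'}$ gives
$$
\iint u^p\psi^{2p'}\le C\iint u\,\psi^{2p'-2}\le C\Big(\iint u^p\psi^{2p'}\Big)^{\frac1p}.
$$
This is the classical bound
\begin{equation}\label{Lp}
\iint_{Q_{3/4}}u^p\le C\min\Big\{1,\iint_{Q_1}u\Big\}.
\end{equation}
Thus Theorems~\ref{T1} and \ref{T2} apply in $Q_{3/4}$ with $q=p$ and universal constants.

\begin{proof}[Proof of Corollary~\ref{C1}]
For a classical solution, apply \eqref{Lp} and Theorem~\ref{T2}~(ii) to $u^{(x,t),\sigma}$. This gives the estimate on $B(x,3\sigma/8)$, and a covering gives it on $B(x,\sigma)$.

Now let $u$ be the minimal solution with data $\mu$. By Jensen's inequality, $S(\epsilon)u(t)$ is a supersolution with data $S(\epsilon)\mu$. By \cite[Lemma~3.1]{HI}, for almost every $\epsilon$ it is bounded by $C\epsilon^{-1/(p-1)}$ for $0<t<T-\epsilon$. The monotone iteration in \cite[Lemma~2.2]{HI} produces a solution $u^{(\epsilon)}\le S(\epsilon)u$ with data $S(\epsilon)\mu$. It is bounded, hence classical for $t>0$.

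Let $\epsilon\to0$ along a sequence. Then $\limsup u^{(\epsilon)}\le u$ almost everywhere, because $u(t)$ is uniformly locally integrable by (a). By Fatou's lemma, $\liminf u^{(\epsilon)}$ is a supersolution with data $\mu$, and the same iteration shows that it is at least $u$. So $u^{(\epsilon)}\to u$ almost everywhere. The estimates for $u^{(\epsilon)}$ pass to the limit by lower semicontinuity.
\end{proof}

Finally, the interior estimates give a universal bound up to the boundary, with no convexity or star-shapedness of the domain.

\begin{theorem}\label{T4}
Let $N\ge3$ and $p>5$, and let $\Omega\subset\R^N$ be a smooth bounded domain. There is $C=C(\Omega,p)$ such that every nonnegative classical solution of \eqref{eq} on $\overline\Omega\times[-1,1]$ that vanishes on $\partial\Omega$ satisfies
$$
\int_{-1/4}^{1/4}\int_\Omega\big(|\partial_tu|^2+|\nabla u|^2+u^{p+1}\big)\,dx\,dt\le C .
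$$
In particular, the positive classical solutions of $-\Delta u=u^p$ in $\Omega$ with $u=0$ on $\partial\Omega$ form a bounded subset of $H_0^1(\Omega)$.
\end{theorem}
\begin{proof}
Every nonnegative solution $w$ in $Q_1$ satisfies
\begin{equation}\label{lin}
\iint_{Q_{1/4}}e(w)\le C\min\Big\{1,\Big(\iint_{Q_1}w\Big)^2\Big\}.
\end{equation}
The bound by $C$ follows from \eqref{Lp} and Theorem~\ref{T1}. If $\iint_{Q_1}w$ is small, then \eqref{Lp} and Theorem~\ref{T2}~(iii) show that $w\le C$ in $Q_{3/8}$. Linear estimates then give $w+|\nabla w|\le C\iint_{Q_1}w$ in $Q_{1/4}$. This proves \eqref{lin}.

Let $\rho=\rho(x):=\operatorname{dist}(x,\partial\Omega)$ be small, let $x^*$ be the nearest boundary point, and let $\partial_n$ denote the normal derivative. We compare $u$ with the Dirichlet heat flow in $B(x,\rho)$. Hopf's lemma for the heat kernel of this ball, together with scaling, gives
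$$
\rho^{-N-2}\iint_{Q_{\rho/2}(x,t)}u\le C\rho\,|\partial_nu(x^*,t+\rho^2)| .
$$
By the rescaled form of \eqref{lin},
\begin{equation}\label{hopf}
\rho^{-N-2}\iint_{Q_{\rho/8}(x,t)}e(u)\le C|\partial_nu(x^*,t+\rho^2)|^2 .
\end{equation}

Write $I_\lambda:=(t_0-\lambda^2,t_0+\lambda^2)$ and $\omega(I):=\int_I\int_\Omega e(u)\,dx\,dt$. The energy identity with a cutoff in time gives
\begin{equation}\label{ut}
\int_{I_{3\lambda/4}}\int_\Omega|\partial_tu|^2\le C\lambda^{-2}\omega(I_\lambda).
\end{equation}
Multiplying the equation by $Y\cdot\nabla u$, where $Y$ is a smooth extension of the normal, gives the Rellich inequality
$$
\int_{\partial\Omega}|\partial_nu|^2\le C\int_\Omega\big(e(u)+|\partial_tu|^2\big).
$$

Suppose that $I_{2\lambda}\subset(-1,1)$, and put $\delta:=\epsilon\lambda^2$ with $\epsilon$ small. Integrate \eqref{hopf} over $\rho(x)<\delta$ and $t\in I_{5\lambda/8}$. A point $(y,s)$ belongs to $Q_{\rho(x)/8}(x,t)$ for all $(x,t)\in Q_{\rho(y)/10}(y,s)$. Hence Fubini's theorem, the Rellich inequality and \eqref{ut} give
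$$
\int_{I_{\lambda/2}}\int_{\{\rho<\delta/2\}}e(u)\le C\delta\int_{I_{3\lambda/4}}\int_{\partial\Omega}|\partial_nu|^2\le C\epsilon\,\omega(I_\lambda).
$$
By the first bound in \eqref{lin}, the region $\{\rho\ge\delta/2\}$ contributes at most $C\delta^{-d}$. Thus
$$
\omega(I_{\lambda/2})\le C\epsilon\,\omega(I_\lambda)+C_\epsilon\lambda^{-2d}.
$$
Lemma~\ref{Labs} with $n=0$ bounds $\omega((-9/16,9/16))$, and \eqref{ut} completes the proof.
\end{proof}

\end{document}
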